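# The centres of bases with bounded uncertainty products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malinnikova proved that an orthonormal basis of $L^2(\mathbb R^d)$ with bounded products of $p$-dispersions, $p>d$, cannot have bounded time and frequency centres. We show that for $p>2d$ either the time centres or the frequency centres must be *dense*, and that $2d$ is the exact threshold. For all exponents we characterize the bounded sets that can contain the centres. For $p>d$ we give a series criterion that also covers unbounded sets. The main tool is a Fredholm index obstruction that allows every basis element to have its own scale.

## 1. Introduction

Fix $d\ge1$ and $0<p,q<\infty$. Write $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}dx$ and
$$\tau_p(f,a)=\Big(\int|x-a|^p|f(x)|^2dx\Big)^{1/p}.$$
Let $A,B\subset\mathbb R^d$ be nonempty. A sequence $(f_n)$ of unit vectors in $L^2(\mathbb R^d)$ is **localized on $A\times B$** if there are *centres* $a_n\in A$, $b_n\in B$ with
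$$\sup_n\tau_p(f_n,a_n)\,\tau_q(\hat f_n,b_n)<\infty .$$
If $p=q=2$ and the centres are the means, this says that the Heisenberg products $\Delta(f_n)\Delta(\hat f_n)$ are bounded. All bases and frames below consist of unit vectors.

### Known results

* Malinnikova [M, Theorems 1, 1′, 4, 5] treated $p=q$. An orthonormal basis localized on some bounded set $A\times B$ exists if and only if $p\le d$. For no $p$ is there one localized on $\{0\}\times\{0\}$.
* Jaming and Powell [JP], extending [P], showed that for $d=1$ and $p,q>1$ no frame has bounded time centres and both dispersions separately bounded. They also treated Schauder bases for $q=2$.
* Gröchenig and Malinnikova [GM], completing and extending an argument of Steger, showed that for $p=q>2d$ no Riesz basis has both dispersions separately bounded, whatever the centres.
* Bourgain [B] constructed an orthonormal basis with both dispersions bounded for $d=1$, $p=q=2$. Benedetto and Powell [BP] gave a $(p,q)$ version.

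Later work, such as [Gh, ACM], concerns other transforms or mean-dispersion inequalities. I know of no earlier obstruction that assumes only bounded *products* and allows unbounded centres. Any such obstruction must spare wavelet bases, which have bounded products.

### New results

Let $N(E,r)$ be the number of cubes $r(k+[0,1)^d)$, $k\in\mathbb Z^d$, that meet $E$. For integers $u,v\ge0$ put $E^u=E\cap\{|x|\le2^u\}$ and
$$\kappa=\frac{pq}{p+q},\qquad s_{uv}=2^{(pu-qv)/(p+q)},$$
$$\sigma(u,v)=2^{-\kappa(u+v)}N(A^u,s_{uv})\,N(B^v,1/s_{uv}),\qquad S(A,B)=\sum_{u,v\ge0}\sigma(u,v).$$
An *asymptotically orthonormal basis* (AOB) is a Riesz basis whose Gram matrix is the identity plus a compact operator. Every orthonormal basis is an AOB.

**Theorem 1.** *Let $p,q>0$. If an AOB of $L^2(\mathbb R^d)$ is localized on $A\times B$, then*
$$A\text{ is dense in }\mathbb R^d,\quad\text{or}\quad B\text{ is dense in }\mathbb R^d,\quad\text{or}\quad S(A,B)=\infty. \tag{$*$}$$
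*If $A$ or $B$ is bounded, the same holds for every frame.*

A *chain* is a set of pairs $(u,v)$ that is totally ordered in the coordinatewise order.

**Theorem 2.**

**(a)** *Let $\frac1p+\frac1q<\frac1d$. An orthonormal basis localized on $A\times B$ exists if and only if $A$ or $B$ is dense. If $\frac1p+\frac1q\ge\frac1d$, there is one localized on $\mathbb Z^d\times\mathbb Z^d$.*

**(b)** *Let $p,q>0$ and let $A,B$ be bounded. An orthonormal basis localized on $A\times B$ exists if and only if*
$$\sum_{k\ge0}\big(2^{-pk}N(A,2^{-k})+2^{-qk}N(B,2^{-k})\big)=\infty .$$

**(c)** *Let $p,q>d$ and let $A$ or $B$ be bounded. An orthonormal basis localized on $A\times B$ exists if and only if $(*)$ holds.*

**(d)** *Let $p,q>d$ and let $A,B$ be arbitrary. An AOB localized on $A\times B$ exists if and only if $(*)$ holds. Its Gram matrix can be taken arbitrarily close to the identity in Hilbert–Schmidt norm. It can be taken orthonormal if $\sigma$ has infinite sum over some chain.*

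*In (b) and (c), "orthonormal basis" may be replaced by "Riesz basis" or "frame".*

Part (b) contains the four theorems of [M] quoted above, and (c) contains the frame theorem of [JP]. Part (a) contains the orthonormal case of [GM], because separately bounded dispersions allow the centres to be moved to $\mathbb Z^d$. In the classical case, Theorem 1 of [M] improves as follows.

**Corollary 3.** *Let $d=1$ and $p=q=2$. Suppose a frame, for instance an orthonormal basis, has bounded time means and bounded products $\Delta(f_n)\Delta(\hat f_n)$. Then the set $B$ of its frequency means is dense in $\mathbb R$, or*
$$\sum_{m\in M(B)}\frac1m=\infty,\qquad M(B)=\{m\in\mathbb Z_{\ge1}:\ m^2\le|b|<(m+1)^2\text{ for some }b\in B\}.$$
*Conversely, if a set $B$ has either property, there is an orthonormal basis localized on $[0,1]\times B$.*

The method also gives a Balian–Low theorem for arbitrary sets of shifts at the endpoint exponent, which [GM] does not reach.

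**Corollary 4.** *If $\frac1p+\frac1q=\frac1d$ and $\tau_p(g,0),\tau_q(\hat g,0)<\infty$, then no sequence $e^{2\pi i b_n\cdot x}g(x-a_n)$ is an AOB.*

**Scope.** As in Theorem 4 of [M], our constructions prescribe centres, not exact means. When both sets are unbounded, we do not treat general Riesz bases, and we do not decide whether $(*)$ always gives an exactly orthonormal basis. For $p,q>d$ it does so after an arbitrarily small decrease of the exponents (see Section 5).

**Sources of ideas.** Using the commutation relations to obstruct localized bases goes back to Battle and Steger; see [GM]. That a localized basis forces a topological invariant to vanish is familiar for Wannier functions [MMP, LS]. Lemma 7 is Witten's localization argument [W] for the supersymmetric oscillator. The counting in Section 3 uses Shapiro's compactness argument; see [JP]. Section 4 develops Bourgain's completion method [B], with packets like those of [M].

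We use the Kolmogorov–Riesz criterion in this form [Pe]: a bounded subset of $L^2$ is precompact if $\int_{|x|>R}(|f|^2+|\hat f|^2)\to0$ uniformly on it as $R\to\infty$.

## 2. An index obstruction

**Theorem 5.** *Let $(f_n)$ be an AOB, with its index set partitioned into $I_1$ and $I_2$. Let $x_0,\xi_0\in\mathbb R^d$ and $\delta>0$. Suppose $|a_n-x_0|\ge\delta$ for $n\in I_1$ and $|b_n-\xi_0|\ge\delta$ for $n\in I_2$. Then for some $\varepsilon>0$,*
$$\sum_{n\in I_1}\int_{|x-a_n|>\varepsilon|a_n-x_0|}|f_n|^2+\sum_{n\in I_2}\int_{|\xi-b_n|>\varepsilon|b_n-\xi_0|}|\hat f_n|^2=\infty. \tag{1}$$

Write $\equiv$ for equality modulo compact operators. For $h\ge0$ let
$$m_j(x)=x_j(1+h^2|x|^2)^{-1/2},\qquad\text{so that}\qquad |\nabla m_j(x)|\le(1+h^2|x|^2)^{-1/2}. \tag{2}$$
Let $X_j$ be multiplication by $m_j$, and let $Y_j$ be the Fourier multiplier with symbol $m_j$. For $h>0$ these operators are bounded and self-adjoint.

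**Lemma 6.** *For $h>0$, the commutator $[X_i,Y_j]$ is compact, and its norm is bounded independently of $h$.*

*Proof.* Let $Z_r$ be the Fourier multiplier with symbol $\xi_je^{-r^2|\xi|^2}$. It is convolution with $k_r(z)=r^{-d-1}k_1(z/r)$, where $k_1$ is a Schwartz function. The commutator $[X_i,Z_r]$ has kernel $(m_i(x)-m_i(y))k_r(x-y)$. By (2) and Young's inequality, its norm is at most
$$\int|z||k_r(z)|\,dz=\int|z||k_1(z)|\,dz.$$

This commutator is compact. Since $m_i$ is bounded, it suffices by $L^1$ approximation to check this with $k_r$ replaced by a bounded function of compact support. The part of the kernel with $|x|\le R$ is then Hilbert–Schmidt. The operator norm of the rest tends to $0$ as $R\to\infty$, by (2).

Finally,
$$Y_j=\pi^{-1/2}\int_0^\infty Z_{h\sqrt t}\,e^{-t}t^{-1/2}dt.$$
The truncated integrals converge strongly, because their symbols converge boundedly and pointwise. Their commutators with $X_i$ converge in norm by the bound above. Both assertions follow. ∎

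Let $\Lambda=\Lambda^+\oplus\Lambda^-$ be the exterior algebra of $\mathbb C^d$, split by parity of degree. Let $\theta_j$ be exterior multiplication by the $j$-th basis vector. Put $\gamma_j=\theta_j+\theta_j^*$ and $\gamma_{d+j}=i(\theta_j-\theta_j^*)$. These $2d$ self-adjoint matrices anticommute, have square $1$, and reverse parity. On $L^2\otimes\Lambda$ define
$$F_h=\sum_{j=1}^d(X_j\gamma_j+Y_j\gamma_{d+j}).$$
Then
$$F_h^2=\sum_j(X_j^2+Y_j^2)+\sum_{i,j}[X_i,Y_j]\gamma_i\gamma_{d+j}. \tag{3}$$
By the *index* of a self-adjoint, parity-reversing Fredholm operator we mean the index of its restriction from the odd subspace to the even subspace.

**Lemma 7.** *$F_h$ is Fredholm for $h>0$, and its index is nonzero for small $h>0$.*

*Proof.* Let $\rho$ and $\rho'$ be the multiplication operator and the Fourier multiplier given by $(1+h^2|\cdot|^2)^{-1}$. They are positive contractions, and $\rho\rho'$ is compact because this function vanishes at infinity. Hence $\rho+\rho'\le1$ in the Calkin algebra. By (3) and Lemma 6, $h^2F_h^2\equiv2-\rho-\rho'$. Thus $F_h$ is Fredholm.

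For $h=0$, formula (3) on Schwartz functions reads
$$F_0^2=|x|^2-\frac{1}{4\pi^2}\sum_j\partial_j^2-\frac d{2\pi}+\frac1\pi\sum_j\theta_j\theta_j^* .$$
A Hermite function of order $|\alpha|$ times a form of degree $k$ is an eigenvector with eigenvalue $(|\alpha|+k)/\pi$. So all eigenvalues on the odd subspace are positive, while the even vector $\Omega=e^{-\pi|x|^2}\otimes1$ satisfies $F_0\Omega=0$. Also, $F_h\varphi\to F_0\varphi$ in $L^2$ as $h\to0$, for every Schwartz $\varphi$.

We claim that there is $c>0$ with $\|F_h\psi\|\ge c\|\psi\|$ for all odd $\psi$ and all small $h>0$. Otherwise there are $h_k\to0$ and odd unit vectors $\psi_k$ with $F_{h_k}\psi_k\to0$. Since $\sum_j m_j(x)^2\ge(R^{-2}+h^2)^{-1}$ for $|x|>R$, formula (3) and Lemma 6 give
$$\int_{|x|>R}\big(|\psi_k|^2+|\hat\psi_k|^2\big)\le C(R^{-2}+h_k^2).$$
Hence a subsequence converges to an odd unit vector $\psi$. For every Schwartz $\varphi$,
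$$\langle\psi,F_0\varphi\rangle=\lim\langle F_{h_k}\psi_k,\varphi\rangle=0.$$
Take $\varphi=F_0\chi$, where $\chi$ runs through the odd eigenvectors above. This gives $\psi=0$, a contradiction. The claim follows.

If $h$ is small and the index is $0$, the odd-to-even part of $F_h$ is therefore invertible, with inverse of norm at most $1/c$. The same holds for its adjoint, so $\|F_h\Omega\|\ge c\|\Omega\|$. This fails for small $h$, since $F_h\Omega\to0$. ∎

*Proof of Theorem 5.* After a translation and a modulation, $x_0=\xi_0=0$. Suppose the sum in (1) is finite for every $\varepsilon>0$. Fix $h>0$. We show that $F_h$ has index $0$, contradicting Lemma 7.

Define $T:\ell^2\to L^2$ by $Te_n=f_n$, and let $P$ be the projection onto $\ell^2(I_1)$. Let $D_j$ be diagonal, with entries $m_j(a_n)$ on $I_1$ and $0$ on $I_2$.

**Step 1: $X_jTP\equiv TD_j$.** Let $0<\varepsilon\le\frac12$ and $\eta=2\varepsilon/h$. By (2),
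$$|m_j(x)-m_j(a_n)|\le\eta\quad\text{on}\quad U_n=\{|x-a_n|\le\varepsilon|a_n|\}.$$
Choose a cofinite subset $I\subset I_1$ with $\sum_{n\in I}\|f_n1_{U_n^c}\|^2\le1$. Define $T_\varepsilon e_n=f_n1_{U_n}$ for $n\in I$, and $T_\varepsilon e_n=0$ otherwise. Then $T_\varepsilon-TP$ is Hilbert–Schmidt and $\|T_\varepsilon\|\le\|T\|+1$.

Split $I$ into the classes $C_k=\{n\in I:k\eta\le m_j(a_n)<(k+1)\eta\}$, $k\in\mathbb Z$. If $c\in\ell^2(C_k)$, the function
$$(X_jT_\varepsilon-T_\varepsilon D_j)c=(X_j-k\eta)T_\varepsilon c-T_\varepsilon(D_j-k\eta)c$$
is supported in $\{|m_j-k\eta|\le2\eta\}$ and has norm at most $3\eta\|T_\varepsilon\|\|c\|$. Each point lies in at most five of these sets, so
$$\|X_jT_\varepsilon-T_\varepsilon D_j\|\le3\sqrt5\,\eta\,(\|T\|+1).$$
This bounds the essential norm of $X_jTP-TD_j$. Now let $\varepsilon\to0$.

**Step 2: splitting $F_h$.** Since $T$ is invertible and $T^*T\equiv1$, the unitary operator $T(T^*T)^{-1/2}$ differs from $T$ by a compact operator. Use it to identify $L^2$ with $\ell^2$. Step 1 becomes $X_jP\equiv D_j$. Taking adjoints gives $PX_j\equiv D_j$, so $[X_j,P]\equiv0$.

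The same argument on the Fourier side shows that $Y_j(1-P)$ is a compact perturbation of the diagonal operator with entries $m_j(b_n)$ on $I_2$. In particular, $[Y_j,P]\equiv0$. Thus $F_h$ is a compact perturbation of the direct sum of its compressions to $\ell^2(I_1)\otimes\Lambda$ and $\ell^2(I_2)\otimes\Lambda$.

**Step 3: each summand has index $0$.** On $\ell^2(I_1)\otimes\Lambda$ consider
$$H_t=\sum_j\big(D_j\gamma_j+t\,PY_jP\,\gamma_{d+j}\big),\qquad0\le t\le1.$$
The first compression equals $H_1$ modulo compact operators. By Step 2 and Lemma 6, the operators $D_i$ and $PY_jP$ all commute with each other modulo compact operators. Hence
$$H_t^2\equiv\sum_jD_j^2+t^2\sum_j(PY_jP)^2\ \ge\ \frac{\delta^2}{1+h^2\delta^2}.$$
So $H_t$ is a norm-continuous path of Fredholm operators. Since $H_0^2=\sum_jD_j^2$ exactly, $H_0$ is invertible. Therefore $H_1$ has index $0$. The second summand is treated in the same way, with $X$ and $Y$ interchanged. ∎

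## 3. Proof of Theorem 1

For $s>0$ set
$$\|f\|_{a,b,s}^2=\int\Big(\frac{|x-a|}s\Big)^p|f|^2dx+\int\big(s|\xi-b|\big)^q|\hat f|^2d\xi .$$
A sequence of unit vectors is localized with centres $(a_n,b_n)$ exactly when $\sup_n\|f_n\|_{a_n,b_n,s_n}<\infty$ for some scales $s_n>0$. For the forward direction, take $s_n=\tau_p(f_n,a_n)$.

If $|a-a'|\le Ls$, $|b-b'|\le L/s$ and $L^{-1}\le s'/s\le L$, then
$$\|f\|_{a',b',s'}\le C_L\big(\|f\|_{a,b,s}+\|f\|\big). \tag{4}$$
We also record the elementary facts
$$(2^u/s_{uv})^p=(2^vs_{uv})^q=2^{\kappa(u+v)},\qquad N(E,r)\le C\max(1,r'/r)^dN(E,r'). \tag{5}$$
The antiunitary map $f\mapsto\overline{\hat f}$ interchanges the roles of $(A,p)$ and $(B,q)$. We refer to this as *symmetry*.

Let $(f_n)$ be a frame localized on $A\times B$, with scales $s_n$, and suppose $(*)$ fails. Put
$$W_n=\max\Big\{\Big(\frac{1+|a_n|}{s_n}\Big)^p,\ \big((1+|b_n|)s_n\big)^q\Big\}.$$
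We first show that
$$\sum_nW_n^{-1}\le C\,S(A,B)<\infty. \tag{6}$$

Assign to $n$ the integers $u,v\ge0$ defined by
$$2^{u-1}<s_nW_n^{1/p}\le2^u,\qquad 2^{v-1}<W_n^{1/q}/s_n\le2^v.$$
Then $a_n\in A^u$, $b_n\in B^v$, $W_n\asymp2^{\kappa(u+v)}$ and $s_n\asymp s_{uv}$.

Consider the indices assigned to $(u,v)$ for which $a_n$ lies in a given cube of side $s_{uv}$ and $b_n$ lies in a given cube of side $1/s_{uv}$. By (4), a single unitary operator, composed of a translation, a modulation and a dilation, maps all these $f_n$ into
$$\{f:\|f\|=1,\ \|f\|_{0,0,1}\le K\},$$
where $K$ does not depend on $u$, $v$ or the cubes. This set is precompact. Cover it by finitely many balls of radius $\frac12$ centred at unit vectors. If $\beta$ is the upper frame bound, each ball contains at most $4\beta$ of our vectors. So at most $CN(A^u,s_{uv})N(B^v,1/s_{uv})$ indices are assigned to $(u,v)$. This proves (6).

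Choose $x_0\notin\overline A$ and $\xi_0\notin\overline B$. There is $\delta>0$ such that, for all $n$,
$$|a_n-x_0|\ge\delta(1+|a_n|),\qquad |b_n-\xi_0|\ge\delta(1+|b_n|).$$
Let $I_1$ consist of the $n$ for which the first term attains the maximum defining $W_n$, and let $I_2$ be its complement. By Chebyshev's inequality, the $n$-th term of (1) is at most $C_\varepsilon/W_n$. By (6), the sum in (1) is finite for every $\varepsilon>0$. Theorem 5 shows that $(f_n)$ is not an AOB. This proves the first assertion.

Now suppose also that $A$ is bounded; the case of bounded $B$ follows by symmetry. Choose a ball $U$ containing all the balls $\{|x-a_n|\le\frac12|a_n-x_0|\}$, and let $V=\{|\xi-\xi_0|<\delta/2\}$. Define $r_n=f_n1_{U^c}$ for $n\in I_1$ and $\hat r_n=\hat f_n1_V$ for $n\in I_2$. The finiteness just proved, with $\varepsilon=\frac12$, gives $\sum\|r_n\|^2<\infty$.

Take a unit vector $g$ with $\hat g$ supported in $V$, and put $g_y=g(\cdot-y)$. Then
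$$\sum_n|\langle f_n,g_y\rangle|^2\le2\sum_n|\langle r_n,g_y\rangle|^2+2\beta\|g_y1_U\|^2 .$$
As $|y|\to\infty$, $g_y\to0$ weakly, and the right side tends to $0$ by dominated convergence. This contradicts the lower frame bound. ∎

## 4. Constructions

### Dense sets

Meyer [Me] constructed an orthonormal basis $2^{jd/2}\psi^e(2^jx-k)$, $j\in\mathbb Z$, $k\in\mathbb Z^d$, from finitely many Schwartz functions $\psi^e$. Suppose $A$ is dense. Multiply this basis by $e^{2\pi ib\cdot x}$ for a fixed $b\in B$. Use the scale $2^{-j}$ and a time centre in $A$ within $2^{-j}$ of $2^{-j}k$. By (4), the resulting orthonormal basis is localized on $A\times B$. The case of dense $B$ follows by symmetry.

### Blocks and packets

A **block** consists of nonempty sets $A'\subset A$, $B'\subset B$ and numbers $R,R'\ge1$, $s\ge1/R'$ such that
$$R/2\le\max(|a|,s)\le R\quad(a\in A'),\qquad |b|\le R'\quad(b\in B').$$
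Its *weight* is $w=1/\max\{(R/s)^p,(R's)^q\}\le1$. Its *mass* is $wN(A',s)N(B',1/s)$.

For a Schwartz function $g$ and $(a,b)\in A'\times B'$ we have
$$\|g\|_{a,b,s}^2\le \frac{\mathcal M(g)}w,\qquad \mathcal M(g):=\int(1+|x|)^p|g|^2+\int(1+|\xi|)^q|\hat g|^2. \tag{7}$$

**Lemma 8.** *Each block carries an orthonormal family of $\asymp N(A',s)N(B',1/s)$ smooth functions, called packets, supported in $\{R/2\le|x|\le4\sqrt dR\}$, with the following properties. All constants are independent of the block.*

1. *Each packet $\varphi$ has a centre $(a,b)\in A'\times B'$ with $\|\varphi\|_{a,b,s}\le C$, and $\int(s|\xi-b|)^M|\hat\varphi|^2\le C_M$ for all $M>0$.*
2. *Each $f$ in the span of the packets satisfies $\|\partial^\alpha f\|\le C_\alpha(R')^{|\alpha|}\|f\|$ for all $\alpha$.*

*Proof.* Fix a smooth $\psi$ supported in $[-1,1]^d$ with $\sum_{k\in\mathbb Z^d}|\psi(x-k)|^2=1$. Then the functions $\psi(x)e^{2\pi il\cdot x}$, $l\in\mathbb Z^d$, are orthonormal.

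Take a maximal $10\sqrt d\,s$-separated subset of $A'$. It has $\asymp N(A',s)$ points. For each of its points $a$, put $y=a+2\sqrt d\,s\,a/|a|$, using any unit vector in place of $a/|a|$ if $a=0$. For each $l\in\mathbb Z^d$ such that $s^{-1}(l+[0,1)^d)$ meets $B'$, pick a point $b$ in the intersection and set
$$\varphi(x)=s^{-d/2}\psi\big((x-y)/s\big)e^{2\pi il\cdot x/s}.$$
On the support of $\varphi$ we have $|x-a|\le3\sqrt d\,s$ and $|x|\ge|a|+\sqrt d\,s$. So the support lies in the stated shell, and different points $a$ give disjoint supports. Orthonormality follows. Property 1 follows by rescaling, since $|b-l/s|\le\sqrt d/s$.

For fixed $a$, a combination of packets has the form $s^{-d/2}\psi((x-y)/s)Q(x/s)$, where $Q$ is a trigonometric polynomial. Its frequencies satisfy $|l|/s\le(1+\sqrt d)R'$, and also $1/s\le R'$. Leibniz's rule and Parseval's identity for $Q$ give property 2 for such a combination. The squared inequalities add over disjoint supports. ∎

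**Proposition 9.** *Suppose there is a sequence of blocks of infinite total mass with $R_{i+1}\ge2R_i$ and $R'_{i+1}\ge R'_i$. Then there is an orthonormal basis localized on $A\times B$.*

*Proof.* Pass to an arithmetic progression of indices on which the total mass is still infinite and the shells of Lemma 8 are disjoint. List the packets block by block as $\varphi_1,\varphi_2,\dots$. Let $w_j$ be the weight of the block of $\varphi_j$, and let $\|\cdot\|_j$ be the norm $\|\cdot\|_{a,b,s}$ attached to $\varphi_j$. Then $\sum w_j=\infty$.

We have
$$\|f\|_j^2\le C\|f\|^2/w_j\qquad\text{for } f\in\operatorname{span}(\varphi_1,\dots,\varphi_j). \tag{8}$$
To see this, let $R,R'$ be the radii of the block of $\varphi_j$. Then $f$ is supported in $\{|x|\le4\sqrt dR\}$. Since the shells are disjoint and the frequency radii are nondecreasing, $f$ satisfies property 2 with this $R'$. Plancherel's theorem and Hölder's inequality give $\int|\xi|^q|\hat f|^2\le C(R')^q\|f\|^2$, and (8) follows.

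Let $(z_k)\subset C_c^\infty$ be dense in $L^2$. At stage $k$, let $V\subset C_c^\infty$ be the span of the finitely many vectors already chosen. If $z_k\in V$, do nothing. Otherwise let $g$ be the normalized component of $z_k$ orthogonal to $V$. Discard an initial segment of the packets, so that the remaining supports avoid those of $g$ and of $V$, and renumber.

Put $t_j=w_j/\mathcal M(g)\le\frac12$ and $g_0=g$. Define successive rotations
$$f_j=\sqrt{1-t_j}\,\varphi_j+\sqrt{t_j}\,g_{j-1},\qquad g_j=\sqrt{1-t_j}\,g_{j-1}-\sqrt{t_j}\,\varphi_j .$$
For each $J$, the vectors $f_1,\dots,f_J,g_J$ form an orthonormal basis of $\operatorname{span}(g,\varphi_1,\dots,\varphi_J)$, a space orthogonal to $V$.

We can write $g_{j-1}=\alpha g+f$, where $|\alpha|\le1$, $\|f\|\le1$ and $f$ lies in the span of the earlier packets. By (7) and (8), $t_j\|g_{j-1}\|_j^2\le C$. Hence $\|f_j\|_j\le C$, with a constant independent of $j$ and of the stage. Moreover,
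$$\operatorname{dist}\big(g,\operatorname{span}(f_1,\dots,f_J)\big)^2=|\langle g,g_J\rangle|^2=\prod_{j\le J}(1-t_j)\longrightarrow0 .$$
Add $f_1,\dots,f_J$ to the system, with $J$ so large that $z_k$ lies within $1/k$ of the new span. The resulting orthonormal system is complete and localized on $A\times B$. ∎

### Divergent series

In the rest of this section $p,q>d$. Let $A_0=A^0$ and $A_u=A^u\setminus A^{u-1}$ for $u\ge1$. Define $B_v$ in the same way, and put
$$\sigma^\circ(u,v)=2^{-\kappa(u+v)}N(A_u,s_{uv})N(B_v,1/s_{uv}).$$
If $u\ge1$ and $\sigma^\circ(u,v)>0$, this is the mass of the block with $A'=A_u$, $B'=B_v$, $s=s_{uv}$, $R=2^u$, $R'=2^v$. We call it block $(u,v)$.

Decompose $A^u$ and $B^v$ into these shells and apply (5). Since $s_{uv}/s_{u-i,v-j}=2^{(pi-qj)/(p+q)}$, we obtain
$$\sigma^\circ(u,v)\le\sigma(u,v)\le C\sum_{i=0}^u\sum_{j=0}^v2^{-\frac{p(q-d)i+q(p-d)j}{p+q}}\,\sigma^\circ(u-i,v-j). \tag{9}$$
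The kernel is summable, so $S(A,B)=\infty$ if and only if $\sum\sigma^\circ=\infty$. Call the chains $\{u=\text{const}\}$ and $\{v=\text{const}\}$ *lines*.

**Proposition 10.** *If $\sigma$ or $\sigma^\circ$ has infinite sum over a chain, there is an orthonormal basis localized on $A\times B$.*

*Proof.* We first find a chain on which $\sigma^\circ$ has infinite sum. By (9), the sums of $\sigma^\circ$ over chains are unbounded. If some line has infinite sum, take that line. Otherwise every quadrant $\{u,v\ge M\}$ contains a finite chain with sum at least $1$, and we concatenate such chains.

List the chain in increasing order. Each element after the first exceeds its predecessor in $u$ or in $v$. One of these two subfamilies has infinite sum, and by symmetry we may assume it is the first. Along it, $u$ increases strictly and $v$ is nondecreasing. Apply Proposition 9. ∎

**Proposition 11.** *If $S(A,B)=\infty$ and $0<\varepsilon<1$, there is a Riesz basis localized on $A\times B$ whose Gram matrix $G$ satisfies $\|G-1\|_{HS}<\varepsilon$.*

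*Proof.* By Proposition 10, we may assume that $\sigma^\circ$ has finite sum on every line. Fix an integer $L$ with $2^L>8\sqrt d$. Restrict $u\ge1$ to one residue class modulo $L$, and $v$ to one class modulo $4$, keeping $\sum\sigma^\circ$ infinite. Consider the packets of these blocks.

Packets with different $u$ have disjoint supports, and packets of one block are orthonormal. Let $\varphi,\varphi'$ come from blocks $(u,v)$, $(u,v')$ with $v'\ge v+4$. Their frequency centres are at least $2^{v'-2}$ apart, and
$$2^{v'}s_{uv}\ge2^{v'}s_{uv'}=2^{\kappa(u+v')/q}.$$
Property 1 of Lemma 8 therefore gives $|\langle\varphi,\varphi'\rangle|\le C_M2^{-M(u+v')}$ for every $M$. Block $(u,v)$ has $O(2^{d(u+v)})$ packets, so
$$\sum_{\varphi\ne\varphi'}|\langle\varphi,\varphi'\rangle|^2<\infty.$$
For every $U$, the packets with $u\ge U$ have infinite total weight. As $U\to\infty$, their supports leave every compact set and their Gram matrix tends to the identity in Hilbert–Schmidt norm.

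Let $(z_i)_{i\ge0}\subset C_c^\infty$ be dense in $L^2$. At stage $k\ge1$ put $\eta=\eta_k=\varepsilon/(4k)$, and take as target the vector $z_i$ for which $k/2^i$ is an odd integer. Define $V$ and $g$ as in Proposition 9, skipping the stage if $z_i\in V$. Choose finitely many packets $\varphi_j$ such that:

* their supports avoid those of $g$ and of $V$;
* their total weight $W=\sum w_j$ is at least $\mathcal M(g)$;
* their Gram matrix is within $\eta$ of the identity in Hilbert–Schmidt norm.

Add to the system the unit vectors
$$f_j=\frac{\varphi_j+c_jg}{\sqrt{1+c_j^2}},\qquad c_j=\sqrt{\eta w_j/W}.$$
They are orthogonal to $V$, and $\|f_j\|_j\le C$ by (7). Since $\sum c_j^2=\eta$, their Gram matrix is within $2\eta$ of the identity in Hilbert–Schmidt norm. Summing over the stages,
$$\|G-1\|_{HS}^2\le\sum_k4\eta_k^2<\varepsilon^2.$$
So the whole system is a Riesz sequence.

It remains to prove completeness. The span of the new vectors contains $\Phi=\sum c_j\varphi_j+\eta g$, and $\langle\Phi,g\rangle=\eta$, $\|\Phi\|^2\le3\eta$. So stage $k$ multiplies the squared distance from its target to the span by at most $1-\eta_k/3$. For each $i$, the sum of $\eta_k$ over the stages with target $z_i$ diverges. Hence every $z_i$ lies in the closed span. ∎

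## 5. Proofs of Theorem 2 and the corollaries

**Theorem 2(a).** By (5), $\sigma(u,v)\le C2^{(d-\kappa)(u+v)}$. If $\frac1p+\frac1q<\frac1d$, then $\kappa>d$, so $S(A,B)<\infty$ for all $A,B$. Theorem 1 and the construction for dense sets give the equivalence.

If $\frac1p+\frac1q\ge\frac1d$, use the blocks
$$s=1,\quad R=2^i,\quad R'=R^{p/q},\quad A'=\mathbb Z^d\cap\{R/2\le|x|\le R\},\quad B'=\mathbb Z^d\cap\{|\xi|\le R'\}.$$
Their masses are comparable to $R^{d+dp/q-p}\ge1$, so Proposition 9 applies.

**Theorem 2(b).** Suppose the series in (b) converges. If $s=s_{uv}\le1$, then $N(B,1/s)\le C$, so (5) gives
$$\sigma(u,v)\le C2^{-pu}s^pN(A,s).$$
For fixed $u$, the numbers $s_{uv}$ form a geometric progression with a fixed ratio. These terms therefore sum to at most
$$C\sum_u2^{-pu}\sum_k2^{-pk}N(A,2^{-k})<\infty.$$
The terms with $s_{uv}>1$ are treated symmetrically. So $(*)$ fails, and Theorem 1 excludes every frame.

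Suppose the series diverges. By symmetry, assume its $B$-part diverges. Fix $a\in A$ and $R'\ge1$ with $B\subset\{|\xi|\le R'\}$. For large $k$, take the block $A'=\{a\}$, $B'=B$, $s=R=2^k$. Its mass is comparable to $2^{-qk}N(B,2^{-k})$. Apply Proposition 9.

**Theorem 2(c), (d).** Necessity is Theorem 1, and dense sets were handled in Section 4. Propositions 10 and 11 complete (d). If $A$ or $B$ is bounded, then $\sigma^\circ$ is supported on finitely many lines. If also $S(A,B)=\infty$, one of these lines has infinite sum, and Proposition 10 gives (c). ∎

**Corollary 3.** Here $\kappa=1$ and $s_{uv}=2^{(u-v)/2}$. Let $A$ be a bounded interval of positive length. Only finitely many $u$ contribute to $\sum\sigma^\circ$. For each of them,
$$\sigma^\circ(u,v)\le C2^{-v/2}N(B_v,2^{v/2}),$$
and for at least one $u$ the two sides are comparable.

The number $N(B_v,2^{v/2})$ is comparable to the number of integers $m\ge0$ with $m^2\le|b|<(m+1)^2$ for some $b\in B_v$. These integers satisfy $1+m\asymp2^{v/2}$, and each $m$ occurs for boundedly many $v$. Thus $S(A,B)=\infty$ if and only if $\sum_{m\in M(B)}1/m=\infty$. Apply Theorem 2(c). ∎

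**Corollary 4.** Suppose such an AOB exists. By the compactness argument of Section 3, each unit cube of $\mathbb R^{2d}$ contains $(a_n,b_n)$ for boundedly many $n$. Let $I_1=\{n:|a_n|^p\ge|b_n|^q\}$, let $I_2$ be its complement, and take $x_0=\xi_0=0$. Since $d+dp/q=p$, the first sum in (1) equals
$$\int|g(y)|^2\,\#\{n\in I_1:\varepsilon|a_n|<|y|\}\,dy\le C_\varepsilon\int(1+|y|)^p|g(y)|^2dy<\infty .$$
The second sum is finite by symmetry. Only finitely many $n$ have both $|a_n|<1$ and $|b_n|<1$. Assigning them centres of modulus $1$ does not affect convergence. This contradicts Theorem 5 with $\delta=1$. ∎

**Remark on exact orthonormality.** Suppose $S(A,B)=\infty$ for exponents $p,q>d$, and let $t<1$ with $tp,tq>d$. Replacing $(p,q)$ by $(tp,tq)$ leaves $s_{uv}$ unchanged and multiplies $\sigma(u,v)$ by $2^{(1-t)\kappa(u+v)}$. The new terms are unbounded, since otherwise the original series would converge. Every infinite set of pairs $(u,v)$ contains an infinite chain, so the new terms have infinite sum over some chain. Proposition 10 gives an orthonormal basis localized on $A\times B$ for the exponents $(tp,tq)$.
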